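\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{lvw}{Theorem LVW}
\newtheorem*{ev}{Theorem E}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dH}{\dim_{\rm H}}

\begin{document}
\title{The dimension of well approximable points\\ in missing digit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{135mm}
{\footnotesize {\bf Abstract.} Let $b$ and $t$ be multiplicatively independent integers with the same prime divisors. We study the points of a missing digit set $C(b,D)$ that lie within $\psi(n)$ of a fraction $p/t^n$ for infinitely many $n$. We give an explicit upper bound for their Hausdorff dimension, valid for every digit set and every order of approximation $\lambda\in(1,\infty)$. It shows that the product formula conjectured by Li, Li and Wu fails in all these cases. We prove that the bound is attained for a large class of digit sets. In particular, when one digit is missing we determine the dimension for all $b$, $t$ and $\lambda$. We also remove the digit restriction from the dimension formula of Li, Velani and Wang for small digit sets, and show that the dimension can jump at the boundary of their range of $\psi$. The main tool is an estimate, sharp in the exponent, for the number of missing digit integers in a residue class modulo a high power of a divisor of the base.

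\medskip
{\bf Key words:} Diophantine approximation, missing digit sets, Hausdorff dimension, entropy}
\end{minipage}
\end{center}

\section{Introduction}
\subsection{Background and motivation}

Mahler \cite{M} asked how well points of the Cantor set can be approximated by rationals. We consider the version of his question in which the denominators are powers of a fixed integer $t\ge2$. For $\psi:\mathbb N\to(0,\infty)$, let
\[
W_t(\psi):=\{x\in[0,1]:|x-p/t^n|<\psi(n)\text{ for infinitely many }(p,n)\in\Z\times\mathbb N\}.
\]
Fix a base $b$ and a set $D\subseteq\{0,\dots,b-1\}$ of $d$ digits, where $2\le d<b$. Let $C(b,D)$ consist of the points of $[0,1]$ that have a base $b$ expansion with all digits in $D$. Put
\[
\gamma:=\frac{\log d}{\log b},\qquad \tau:=\frac{\log t}{\log b},\qquad
\lambda:=\liminf_{n\to\infty}\frac{-\log\psi(n)}{n\log t}.
\]
Then $\dH C(b,D)=\gamma$. We work throughout in the range $1<\lambda<\infty$, where $\dH W_t(\psi)=1/\lambda$ lies strictly between $0$ and $1$. No monotonicity of $\psi$ is assumed.

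Levesley, Salp and Velani \cite{LSV} found the Hausdorff measure of $W_3(\psi)\cap C(3,\{0,2\})$. Li, Li and Wu \cite{LLW} extended this to multiplicatively dependent $b$ and $t$. In that case, if $D$ contains $0$ or $b-1$, the intersection has dimension $\gamma/\lambda$, the product of the two dimensions. For coprime $b$ and $t$ one expects the value $\max\{\gamma+1/\lambda-1,0\}$ instead; see \cite{BD,LLW}. For a prime base $b\nmid t$, Chow and Yu \cite{CY} have recently proved the corresponding zero--one law for the Cantor measure.

This paper concerns the case in between. \emph{From now on, $b$ and $t$ are multiplicatively independent and have the same prime divisors.} For a prime $q\mid b$, let $v_q$ be the $q$-adic valuation, and write
\[
b_q:=q^{v_q(b)},\quad \beta_q:=\frac{v_q(t)}{v_q(b)},\quad \alpha_1:=\min_q\beta_q,\quad \alpha_2:=\max_q\beta_q,\quad b_*:=\prod_{\beta_q=\alpha_1}b_q .
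\]
Then $\alpha_1<\tau<\alpha_2$. For $D$ containing $0$ or $b-1$, Li, Li and Wu placed the dimension of the intersection between $\alpha_1\gamma/(\tau\lambda)$ and $\alpha_2\gamma/(\tau\lambda)$, and conjectured that it is again $\gamma/\lambda$. Li, Velani and Wang \cite{LVW} proved that it never exceeds $\gamma/\lambda$, and refuted the conjecture by means of the following result.

\begin{lvw}
Suppose that $D$ contains $0$ or $b-1$, and that
\begin{equation}\label{restr}
kb_*\notin D\quad\text{and}\quad kb_*-1\notin D\qquad(1\le k<b/b_*).
\end{equation}
Suppose also that $\psi(n)\le b^{-\lceil\alpha_2n\rceil-1}$ for large $n$. Then $\mathcal H^s(W_t(\psi)\cap C(b,D))$ is zero or infinite according as $\sum_n\psi(n)^sb^{\alpha_1\gamma n}$ converges or diverges. In particular,
\begin{equation}\label{lvwdim}
\dH(W_t(\psi)\cap C(b,D))=\frac{\alpha_1\gamma}{\tau\lambda}.
\end{equation}
\end{lvw}

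Condition \eqref{restr} forces a fraction $p/t^n\in C(b,D)$ to terminate after about $\alpha_1n$ digits. The condition on $\psi$ implies that
\[
\lambda\ge\lambda_*:=\alpha_2/\tau,
\]
and ensures that only fractions lying in $C(b,D)$ matter. Our aim is to find the dimension without these two conditions.

\subsection{Main results}

For $\theta\ge0$, define
\[
B(\theta):=\prod_{\beta_q\le\theta}b_q,\qquad \omega(\theta):=\frac{\log B(\theta)}{\log b},\qquad \Omega(\theta):=\int_0^\theta\omega .
\]
The step function $\omega$ is non-decreasing and right-continuous. It equals $0$ on $[0,\alpha_1)$ and $1$ on $[\alpha_2,\infty)$, and $\int_0^\infty(1-\omega)=\tau$. Roughly speaking, the digit of $p/t^n$ in position $\theta n$ is determined modulo $B(\theta)$ by the later digits.

For $\sigma>\tau$, define $\theta_\sigma$ by $\Omega(\theta_\sigma)=\sigma-\tau$. Then $\alpha_1<\theta_\sigma\le\sigma$, and $\theta_\sigma=\sigma$ exactly when $\sigma\ge\alpha_2$. Our results involve the continuous function
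\begin{equation}\label{Delta}
\Delta(\sigma):=\gamma-\frac1\sigma\int_0^{\theta_\sigma}\min\{\gamma,\omega\}.
\end{equation}

\begin{theorem}\label{upper}
For every digit set $D$ and every $\psi$ with $1<\lambda<\infty$,
\begin{equation}\label{main}
\dH(W_t(\psi)\cap C(b,D))\le\Delta(\tau\lambda).
\end{equation}
\end{theorem}

\begin{corollary}\label{never}
For every digit set $D$ and every $\psi$ with $1<\lambda<\infty$,
\[
\dH(W_t(\psi)\cap C(b,D))<\dH W_t(\psi)\times\dH C(b,D).
\]
\end{corollary}

To describe cases of equality in \eqref{main}, let $B$ be a divisor of $b$ that is coprime to $b/B$. Let $\Z_B:=\prod_{q\mid B}\Z_q$ be the ring of $B$-adic integers, with $\Z_1:=\{0\}$. For a word $w=\xi_0\dots\xi_{n-1}\in D^n$, put $[w]:=\sum_i\xi_ib^i$. For $y\in\Z_B$ and $V\subseteq\Z_B$, put
\[
f_n(y,V):=\#\{w\in D^n:y\in[w]+b^nV\},\qquad f_n(y):=f_n(y,\Z_B).
\]
Thus $f_n(y)$ counts the words with $[w]\equiv y\pmod{B^n}$. We call a non-empty set $U\subseteq\Z_B$ a \emph{branching set modulo $B$} if, for some $k_0\ge1$, it is a union of residue classes modulo $B^{k_0}$ and
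\[
f_{k_0}(y,U)\ge2\qquad\text{for all }y\in U.
\]
For given $U$ and $k_0$ this is a finite check. For instance, $\Z_B$ is a branching set if $D$ has at least two digits in each class modulo $B$.

\begin{theorem}\label{equal}
Put $\sigma:=\tau\lambda$. Equality holds in \eqref{main} in each of the following cases.
\begin{itemize}
\item[(i)] $\lambda\ge\lambda_*$, and there is a branching set $U$ modulo the largest value of $B(\cdot)$ that is less than $d$, such that either $0\in D$ and $0\in U$, or $b-1\in D$ and $-1\in U$.
\item[(ii)] $\lambda<\lambda_*$, there is a branching set modulo $B(\theta_\sigma)$, and either $d\ge5b/6$ or $\alpha_1\ge(1-\gamma)\tau$.
\end{itemize}
In case (ii), the dimension is $\dH W_t(\psi)+\dH C(b,D)-1$.
\end{theorem}

For small digit sets, this makes \eqref{restr} unnecessary in the dimension formula.

\begin{corollary}\label{small}
If $d\le b_*$, $D$ contains $0$ or $b-1$, and $\lambda\ge\lambda_*$, then \eqref{lvwdim} holds.
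\end{corollary}

For the largest digit sets \eqref{lvwdim} is false, and we obtain the complete answer.

\begin{corollary}\label{one}
Suppose that $D$ omits exactly one digit. Then, for every $\psi$ with $1<\lambda<\infty$,
\[
\dH(W_t(\psi)\cap C(b,D))=
\begin{cases}
\gamma+\dfrac1\lambda-1&\text{if }\lambda\le\lambda_*,\\[2ex]
\dfrac{1-(1-\gamma)\lambda_*}{\lambda}&\text{if }\lambda\ge\lambda_*.
\end{cases}
\]
\end{corollary}

These statements rest on a counting theorem in which $t$ plays no part.

\begin{theorem}\label{count}
Let $B$ be a divisor of $b$ that is coprime to $b/B$.
\begin{itemize}
\item[(i)] For every $D$, we have $\max_yf_n(y)\le\max\{1,d/B\}^ne^{o(n)}$.
\item[(ii)] If $U$ is a branching set modulo $B$, then $\min_{y\in U}f_n(y,U)\ge(d/B)^ne^{-o(n)}$ as $n\to\infty$ through multiples of $k_0$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{count}(i) is a $B$-adic counterpart of Shmerkin's theorem \cite{Sh} on the Frostman exponents of real self-similar measures. Our proof is direct, but it uses the principle that repeated convolution creates uniformity, as in \cite{LMP,H}. It also uses the device of drawing many convolution factors from disjoint blocks of digits, as in \cite{V}. The proof of Lemma~\ref{dense} combines a convolution inequality of the type due to Christ \cite{C} with Evertse's theorem on sums of $S$-units \cite{E}. Its averaging over random subsets is in the spirit of Samorodnitsky \cite{Sa}.
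\end{remark}

\begin{remark}
Theorem LVW shows that equality in \eqref{main} requires some hypothesis on $D$. We do not determine the dimension for every $D$. For example, when $b=6$, $t=12$ and $D=\{0,1,2,3\}$, we have not decided whether a branching set exists. Nor do we determine the Hausdorff measure at the critical exponent.
\end{remark}

\subsubsection{Two examples: a corner and a jump}

Let $b=6$ and $t=12$, and let $D$ be any set of five digits. By Corollary~\ref{one}, the dimension is
\[
\max\left\{\frac{\log5}{\log6}+\frac1\lambda-1,\ \frac{\log(25/3)}{\lambda\log12}\right\}.
\]
Formula \eqref{lvwdim} would have $5$ in place of $25/3$.

Now let $b=20$ and $t=40$, so that $\alpha_1=1$, $\alpha_2=3/2$ and $b_*=5$. Take the largest digit set allowed by \eqref{restr}, namely
\[
D=\{0,\dots,19\}\setminus\{4,5,9,10,14,15\}.
\]
Let $U\subseteq\Z_5$ be the union of the classes $1,2,3$ modulo $5$. Each $y\in U$ is congruent to four digits $\xi\in D$. The four numbers $(y-\xi)/20$ are distinct modulo $5$, so at least two lie in $U$. Hence $U$ is a branching set. Since $\alpha_1\ge(1-\gamma)\tau$, Theorem~\ref{equal}(ii) and Theorem LVW give
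\[
\dH(W_{40}(\psi)\cap C(20,D))=
\begin{cases}
\gamma+1/\lambda-1&\text{if }\lambda<\lambda_*,\\
\gamma/(\tau\lambda)&\text{if }\lambda>\lambda_*.
\end{cases}
\]
At $\lambda_*$ the dimension drops from about $0.702$ to about $0.587$. In particular, the constant $\alpha_2$ in the hypothesis of Theorem LVW cannot in general be lowered.

\section{Preliminaries: entropy, descendants and $S$-units}

\emph{Entropy.} We write $H$ for the Shannon entropy, in natural units, of a finitely valued random variable. We use the chain rule, the fact that conditioning does not increase entropy, and the following form of Jensen's inequality, valid for $\phi\ge0$:
\begin{equation}\label{jensen}
H(X)+\E\log\phi(X)\le\log\sum_x\phi(x).
\end{equation}

\emph{Descendants.} Multiplication by $b$ is a bijection from $\Z_B$ to $B\Z_B$. So if $w\in D^n$ and $[w]\equiv y\pmod{B^n}$, we may define $y^w:=(y-[w])/b^n\in\Z_B$. We call $y^w$ a \emph{descendant} of $y$, or a \emph{child} if $n=1$. Since $(y^w)^{w'}=y^{ww'}$, we have
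\begin{equation}\label{split}
f_{m+n}(y,V)=\sum_w f_n(y^w,V),
\end{equation}
where $w$ runs over the words of length $m$ for which $y^w$ is defined.

Let $U$ be a branching set modulo $B$. If $B'\mid B$ is coprime to $B/B'$, the projection of $U$ to $\Z_{B'}$ is a branching set modulo $B'$ with the same $k_0$. Also, \eqref{split} gives $f_{rk_0}(y,U)\ge2^r$ for $y\in U$, so Theorem~\ref{count}(i) will imply that $d>B$.

\emph{Sums of $S$-units.} For a non-zero integer $x$, let $x^*$ be its largest positive divisor coprime to $b$. The next result is \cite[Corollary 1]{E}. It is needed only in Lemma~\ref{dense}.

\begin{ev}
Let $x_0,\dots,x_m$ be non-zero integers with sum zero and greatest common divisor one, such that no proper non-empty subsum vanishes. Then, for every $\varepsilon>0$,
\[
x_0^*\cdots x_m^*\gg_{b,m,\varepsilon}\max_i|x_i|^{1-\varepsilon}.
\]
\end{ev}

\begin{proof}[\rm\textbf{Proof of the corollaries, assuming Theorems~\ref{upper} and \ref{equal}}]
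Let $\sigma=\tau\lambda$. We have $\min\{\gamma,\omega\}\ge\gamma\omega$, with strict inequality on $[\alpha_1,\alpha_2)$. As $\theta_\sigma>\alpha_1$, it follows that
$\Delta(\sigma)<\gamma-\gamma(\sigma-\tau)/\sigma=\gamma/\lambda$.
This proves Corollary~\ref{never}.

In Corollary~\ref{small}, Theorem~\ref{equal}(i) applies with $U=\Z_1$. Since $\omega\ge\gamma$ on $[\alpha_1,\infty)$, we get $\Delta(\sigma)=\alpha_1\gamma/\sigma$.

For Corollary~\ref{one}, note that $b\ge6$, so $d=b-1\ge5b/6$. Let $B$ be the largest value of $B(\cdot)$ other than $b$. Then $B\le b/2<d$, and \eqref{Delta} reduces to the stated formula. It remains to find a branching set modulo $B$ as in Theorem~\ref{equal}(i), because its projections then serve for (ii). If $b\ge3B$, take $U=\Z_B$.

Suppose that $b=2B$, so $B\ge3$ is odd. One class modulo $B$ contains a single digit $\xi'\in D$, and the others contain two. Let $U$ be the complement of that class. If $\xi'\not\equiv0\pmod B$, then $0\in D$ and $0\in U$. Otherwise $b-1\in D$ and $-1\in U$.

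A point of $U$ has two children, which differ by the unit $1/2$, so at least one of them lies in $U$. Put $y_*:=\xi'/(1-b)$. A point $s\notin U$ has the child $y_*+(s-y_*)/b$. Hence any $s\not\equiv y_*\pmod{B^3}$ has a descendant in $U$ in every generation from the second on.

Given $y\in U$, choose a child $y_1\in U$ of $y$ and a child $y_2=(y_1-\xi)/b\in U$ of $y_1$. Their siblings $s_i=y_i\pm1/2$ satisfy
\[
2(s_1-y_*)-2b(s_2-y_*)=2(\xi-\xi')\pm1\pm b .
\]
The right side is odd and has absolute value less than $3b<B^3$. So $s_1$ or $s_2$ is incongruent to $y_*$ modulo $B^3$. This point and $y_2$ give $f_4(y,U)\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{count}}

We examine a point $y$ at which the count is extremal. If the count grows exponentially, many disjoint blocks of digits can be altered independently without breaking the congruence. At a positive proportion of scales, these alterations randomise the descendant in the direction of some prime $q$. The extremal count then grows like an average over $\Z_q$, and this allows an induction on the number of primes dividing $B$.

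Both parts are trivial when $B=1$, so let $B>1$. Fix an integer $L\ge2$ with $B^L\ge b$.

\subsection{Two lemmas}

Let $K=K_1+K_2$ with $K_1,K_2\ge2$, and let $G:=\Z/B^K\Z$. For a prime $q\mid B$, let $G_q$ be the subgroup of order $b_q^{K_2}$. For a function $F$ on $G$, let $F_q(x)$ be the average of $F$ over $x+G_q$. Call a probability law on $G$ \emph{spread} if its entropy is at least $K_2\log B+1$.

For $F\ge1$ and a random vector $x=(x_1,\dots,x_R)\in G^R$, put
\[
\cJ_F(x):=H(x)-\sum_rH(x_r)+\E\log F(x_1+\dots+x_R).
\]
We always have $\cJ_F(x)\le\log\max F$. If the $x_r$ are independent, then $\cJ_F(x)\ge\log\min F$.

\begin{lemma}\label{coupling}
There is $R_0=R_0(B,d,K_1,K_2)$ with the following property. If at least $R_0$ of the laws $\pi_1,\dots,\pi_R$ on $G$ are spread, then there is a prime $q\mid B$ such that, for every $F:G\to[1,d^K]$:
\begin{itemize}
\item[(i)] every $x$ with marginals $\pi_r$ satisfies $\cJ_F(x)\le\log\max F_q+\log2$;
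\item[(ii)] some $x$ with marginals $\pi_r$ satisfies $\cJ_F(x)\ge\frac12\log\min F+\frac12\log\min F_q-\log2$.
\end{itemize}
\end{lemma}

\begin{proof}[\rm\textbf{Proof}]
A spread law is not supported on one class modulo $B^{K_1}$. By compactness, there is $\kappa>0$ such that each spread law gives mass at least $\kappa$ to two points that are incongruent modulo $B^{K_1}$. For at least $R_0/\#G$ indices $r$, these two points have the same difference $\zeta$. Choose $q$ with $b_q^{K_1}\nmid\zeta$. The subgroup generated by $\zeta$ contains $G_q$. So at each character that is non-trivial on $G_q$, the Fourier coefficients of these $\pi_r$ are bounded away from $1$ in modulus.

Split $\{1,\dots,R\}$ into two groups, dividing these indices evenly. Let $\nu_1,\nu_2$ be the convolutions of the laws in the two groups. If $R_0$ is large, Fourier inversion gives
\[
|\nu_i-(\nu_i)_q|\le\varepsilon:=(2d^K\#G)^{-1}\qquad(i=1,2).
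\]
Now \eqref{jensen}, with $\phi(x)=F(\sum x_r)\prod\pi_r(x_r)$, yields
\[
\cJ_F(x)\le\log\sum_s(\nu_1*\nu_2)(s)F(s)\le\log(\max F_q+1).
\]
This proves (i).

The function $((\nu_i)_q-\varepsilon)^+$ is $G_q$-invariant, is at most $\nu_i$, and has total mass at least $1/2$. Hence $\nu_i=\frac12(\nu_i'+\nu_i'')$ for probability laws $\nu_i',\nu_i''$, with $\nu_i'$ invariant under $G_q$. Toss a fair coin. On tails, choose $(S_1,S_2)$ with law $\nu_1''\times\nu_2''$. On heads, choose it with law
\[
\nu_1'(s_1)\nu_2'(s_2)\frac{F(s_1+s_2)}{F_q(s_1+s_2)},
\]
whose marginals are $\nu_1'$ and $\nu_2'$ by invariance. Thus $S_i$ has law $\nu_i$.

Given $(S_1,S_2)$, choose the two groups of coordinates independently, the $i$-th from its product law conditioned to have sum $S_i$. The resulting vector $x$ has marginals $\pi_r$, and $\sum H(x_r)-H(x)$ is the mutual information of $S_1$ and $S_2$. Conditioning on the coin shows that this is at most
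\[
\log2+\tfrac12\E\big(\log(F/F_q)(S_1+S_2)\,\big|\,\text{heads}\big).
\]
Subtracting this from $\E\log F(S_1+S_2)$ gives (ii).
\end{proof}

For a word $w=\xi_0\xi_1\dots$, let $w|_a$ be its prefix of length $a$. For an interval $I$ of positions, put $X_I:=\sum_{i\in I}\xi_ib^i$.

\begin{lemma}\label{blocks}
Fix $g>0$, $R\ge1$ and a union $V\subseteq\Z_B$ of classes modulo $B$. Let $k\to\infty$ and $N:=L^Rk$. Suppose that for each $k$ we have $y\in\Z_B$ and a random word $w\in D^N$ such that, for all multiples $a$ of $k$ in $[0,N]$, we have $y\in[w|_a]+b^aV$ and
\begin{equation}\label{hyp}
ga-o(k)\le H(w|_a)\le\log f_a(y,V)\le ga+o(k).
\end{equation}
Then there are a multiple $a<N$ of $k$ and disjoint, possibly empty, intervals $I_1,\dots,I_R\subseteq[0,a)$ with the following property. Put $X_r:=X_{I_r}$, and let $Z$ consist of the digits of $w|_a$ outside these intervals together with the residues $X_r\bmod B^{a+1}$. Then
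\begin{gather}
H(Z)+\sum_rH(X_r\mid Z)\le H(w|_a)+o(k),\label{indep}\\
H\big((X_r\bmod B^{a+k+1})_{r\le R}\mid Z\big)\ge gRk/L-o(k).\label{rich}
\end{gather}
\end{lemma}

\begin{proof}[\rm\textbf{Proof}]
Let $m_I(a)$ be the number of ways of filling $I$ with digits from $D$ that give the same value of $X_I\bmod B^{a+1}$ as $w$ does. For $1\le r\le R$, cut $[0,N)$ into \emph{cells} of level $r$, each of length $L^rk$. The \emph{head} of such a cell consists of its first $L^{r-1}k$ positions.

Consider a cell $[a_0,a_2)$ with head $I=[a_0,a_1)$. Since $b^{\#I}\le B^{a_2-a_0}$, we have $m_I(a_2)=1$. The prefix $w|_{a_0}$ determines $X_I\bmod B^{a_1}$, so
\[
\E\log m_I(a_1)\ge H(w|_{a_1})-H(w|_{a_0})-\log B=g\,\#I-o(k).
\]

For a multiple $a<N$ of $k$, let $I_r(a)$ be the head of the level $r$ cell containing $a$, unless $a$ lies in that head, in which case let $I_r(a)$ be empty. These intervals lie in $[0,a)$. They are disjoint, because a non-empty $I_r(a)$ precedes all cells of lower level that contain $a$. Put
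\[
\Lambda(a):=\sum_r\E\log\frac{m_{I_r(a)}(a)}{m_{I_r(a)}(a+k)}.
\]
On summing over $a$, the terms belonging to each cell telescope, and we get $\sum_a\Lambda(a)\ge gRN/L-o(k)$. Choose $a$ with $\Lambda(a)\ge gRk/L-o(k)$, and put $I_r:=I_r(a)$.

Exactly $\prod_rm_{I_r}(a)$ words of length $a$ share a given value of $Z$. They are all counted by $f_a(y,V)$, because their values agree modulo $B^{a+1}$. By \eqref{jensen} and \eqref{hyp},
\begin{equation}\label{atoms}
H(Z)+\sum_r\E\log m_{I_r}(a)\le\log f_a(y,V)\le H(w|_a)+o(k).
\end{equation}
This gives \eqref{indep}. On the other hand, $H(w|_a)-H(Z)$ is at most the left side of \eqref{rich} plus $\sum_r\E\log m_{I_r}(a+k)$. Comparison with \eqref{atoms} gives \eqref{rich}.
\end{proof}

\subsection{The common set-up}\label{setup}

In each part of the theorem we shall have a growth rate $g>0$. Put $c:=g/(2L)$ and $\rho:=c/(4\log B)$, and fix an integer $P\ge2$ with $cP\ge4\log B$. The other parameters are chosen in the following order.
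\begin{itemize}
\item $K_2$ is large, $K:=PK_2$ and $K_1:=K-K_2$. Then any law on $G$ of entropy at least $cK/2$ is spread.
\item $R$ satisfies $\rho R\ge R_0$ and $cR>\log d$.
\item $k=TK$, where $T\to\infty$.
\end{itemize}
Terms written $o(K)$ do not depend on $R$ or $k$.

Take $y$, $V$, $a$ and $I_r$ from Lemma~\ref{blocks}, and put $a_j:=a+jK$. For any word $w\in D^{a+k}$, define $X_r$ and $Z$ as in that lemma. For $0\le j<T$, let $v_j$ be the subword in positions $[a_j,a_{j+1})$, and let
\[
x_{r,j}:=\lfloor X_r/B^{a_j+1}\rfloor\bmod B^K,\qquad x_j:=(x_{r,j})_{r\le R}.
\]
For $0\le j\le T$, put $Z_j:=(Z,x_0,v_0,\dots,x_{j-1},v_{j-1})$. Let $s_j$ be obtained from $[w|_{a_j}]$ by replacing each $X_r$ with its least non-negative residue modulo $B^{a_j+1}$. Then $s_j$ is a function of $Z_j$, and the condition $y\in[w|_{a_j}]+b^{a_j}V$ is equivalent to
\begin{equation}\label{alive}
y=s_j+b^{a_j}y_j\quad\text{for some }y_j\in V.
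\end{equation}
Moreover $s_{j+1}=s_j+B^{a_j+1}\sum_rx_{r,j}+b^{a_j}[v_j]$. So, given \eqref{alive} and $x_j$, the number of words $v_j$ for which \eqref{alive} holds at $j+1$ is
\[
f_K\Big(y_j+\epsilon_jB\sum_rx_{r,j},\,V\Big),\qquad\text{where }\epsilon_j:=-(B/b)^{a_j}\in\Z_B^\times.
\]
Call these words \emph{permitted}. Define $F^{(j)}:G\to[1,d^K]$ by
\[
F^{(j)}(x):=\max\{1,f_K(y_j+\epsilon_jBx,V)\}.
\]
Averaging $F^{(j)}$ over a coset of $G_q$ amounts to averaging $\max\{1,f_K(\cdot,V)\}$ over a coset of $B^{K_1+1}\Z_q$ contained in $V$.

Now let $w\in D^{a+k}$ be any random word satisfying \eqref{alive} for all $j$. Let $\cJ_j$ be the value of $\cJ_{F^{(j)}}$ at the conditional law of $x_j$ given $Z_j$. By the chain rule,
\begin{align}
H(w)&=H(Z)+\sum_j\big(H(x_j\mid Z_j)+H(v_j\mid Z_j,x_j)\big)+H(X_1,\dots,X_R\mid Z_T)\notag\\
&\le H(Z)+\sum_j\E\cJ_j+\sum_r\Big(\sum_jH(x_{r,j}\mid Z_j)+H(X_r\mid Z_T)\Big)\notag\\
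&\le H(Z)+\sum_j\E\cJ_j+\sum_rH(X_r\mid Z).\label{chain}
\end{align}

Call step $j$ \emph{good} if at least $\rho R$ of the conditional laws of the $x_{r,j}$ given $Z_j$ are spread. This event depends only on $Z_j$, and Lemma~\ref{coupling} applies when it occurs. We claim that
\begin{equation}\label{good}
\sum_{r,j}H(x_{r,j}\mid Z_j)\ge cRk\quad\Longrightarrow\quad\E\,\#\{\text{good steps}\}\ge\rho T.
\end{equation}
Indeed, the $RT$ conditional laws then have mean entropy at least $cK$, and each has entropy at most $K\log B$. So an expected proportion at least $2\rho$ of them have entropy at least $cK/2$. Steps that are not good account for a proportion at most $\rho$.

\subsection{Proof of Theorem~\ref{count}(i)}

By \eqref{split}, $\Phi_n:=\max_yf_n(y)$ is submultiplicative, so $\log\Phi_n=gn+o(n)$ for some $g\ge0$. Suppose that $g>g_0:=\log\max\{1,d/B\}$. Take $V=\Z_B$ and choose $y$ with $f_N(y)=\Phi_N$. Let $w$ be uniform among the words counted by $f_N(y)$. Then $H(w|_a)\ge\log\Phi_N-\log\Phi_{N-a}$, so \eqref{hyp} holds.

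Apply \S\ref{setup} to $w|_{a+k}$. From \eqref{hyp}, \eqref{indep} and \eqref{chain},
\begin{equation}\label{need}
\sum_j\E\cJ_j\ge gk-o(k).
\end{equation}
By \eqref{rich}, for large $k$,
\[
\sum_jH(x_j\mid Z_j)\ge H(Z_T\mid Z)-k\log d\ge2cRk-k\log d-o(k)\ge cRk.
\]
Thus \eqref{good} applies.

At every step, $\cJ_j\le\log\Phi_K=gK+o(K)$. At a good step, take $q$ from Lemma~\ref{coupling}, and let $\Phi_n'$ be the analogue of $\Phi_n$ for the modulus $B/b_q$. For $h$ uniform in $\Z_q$, a given integer is congruent to $z+h$ modulo $b_q^n$ with probability $b_q^{-n}$. So the mean of $f_n(z+h)$ is at most $\Phi_n'b_q^{-n}$. By the induction hypothesis this is at most $e^{g_0n+o(n)}$. Using \eqref{split} with $m=K_1+1$, we get
\[
\max F^{(j)}_q\le1+\Phi_{K_1+1}\Phi'_{K_2-1}b_q^{-(K_2-1)}\le e^{gK_1+g_0K_2+o(K)}.
\]
Lemma~\ref{coupling}(i) now gives
\[
\sum_j\E\cJ_j\le T\big(gK-\rho(g-g_0)K/P+o(K)\big).
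\]
For large $K$ this contradicts \eqref{need}.\hfill$\Box$

\subsection{Proof of Theorem~\ref{count}(ii)}

Replacing $b$, $B$ and $D$ by $b^{k_0}$, $B^{k_0}$ and $\{[w]:w\in D^{k_0}\}$, we may assume that $k_0=1$. The sequence $\Psi_n:=\min_{y\in U}f_n(y,U)$ is supermultiplicative, so $\log\Psi_n=gn+o(n)$ with $g\ge\log2$. Suppose that $g<g_1:=\log(d/B)$.

Take $V=U$ and choose $y\in U$ with $f_N(y,U)=\Psi_N$. Build $w$ in pieces of length $k$, choosing each piece uniformly among those that lead from the current descendant back into $U$. For multiples $a$ of $k$, we have $H(w|_a)\ge(a/k)\log\Psi_k$ and $f_a(y,U)\Psi_{N-a}\le\Psi_N$. So \eqref{hyp} holds, and we take $a$ and $I_r$ from Lemma~\ref{blocks}.

We construct a new random word $w'\in D^{a+k}$. First choose $Z$ with its law under $w$. Given $Z_j$, let $\pi_r$ be the law of $x_{r,j}$ under $w$, conditioned on the values of $Z,x_{r,0},\dots,x_{r,j-1}$ already chosen. Choose $x_j$ with marginals $\pi_r$, using Lemma~\ref{coupling}(ii) with $F=F^{(j)}$ if the step is good, and independent coordinates otherwise. Then choose $v_j$ uniformly among the permitted words. There are at least $\Psi_K$ of these, since $y_j\in U$. At the end, choose the $X_r$ independently, each with its law under $w$ conditioned on $Z,x_{r,0},\dots,x_{r,T-1}$. These data determine $w'$, and $w'$ satisfies \eqref{alive} for all $j$.

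For each $r$, the pair $(Z,X_r)$ has the same law under $w'$ as under $w$. Also, by construction, both inequalities in \eqref{chain} are equalities for $w'$. Hence $H(w')\ge H(w|_a)+\sum_j\E\cJ_j$. Since $H(w')\le\log f_{a+k}(y,U)$, we deduce from \eqref{hyp} that
\begin{equation}\label{need2}
\sum_j\E\cJ_j\le gk+o(k).
\end{equation}
Under $w'$ we have $\sum_jH(x_{r,j}\mid Z_j)=H(X_r\bmod B^{a+k+1}\mid Z)$. So \eqref{rich} shows that \eqref{good} applies.

At a step that is not good, $\cJ_j\ge\log\Psi_K=gK-o(K)$. At a good step, take $q$ from Lemma~\ref{coupling}. Let $U'$ be the projection of $U$ to $\Z_{B/b_q}$, and let $\Psi_n'$ be the corresponding minimum. We claim that, for $z\in U$ and $h$ uniform in $B\Z_q$,
\begin{equation}\label{mean}
\E f_n(z+h,U)\ge\Psi'_{n-1}b_q^{-n}.
\end{equation}
To see this, choose a digit $\xi$ with $z^\xi\in U$. At least $\Psi'_{n-1}$ words $v\in D^n$ begin with $\xi$ and take the projection of $z$ into $U'$. For each such $v$, the descendant $(z+h)^v$ is defined and lies in $U$ whenever $z+h$ belongs to a suitable class modulo $b_q^{n+1}$. That class is congruent to $\xi$, and hence to $z$, modulo $b_q$. It therefore has probability $b_q^{-n}$, which proves \eqref{mean}.

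By the induction hypothesis, the right side of \eqref{mean} is at least $e^{g_1n-o(n)}$. Using \eqref{split} with $m=K_1$, we obtain $\min F^{(j)}_q\ge e^{gK_1+g_1K_2-o(K)}$. Lemma~\ref{coupling}(ii) now gives
\[
\sum_j\E\cJ_j\ge T\big(gK+\tfrac12\rho(g_1-g)K/P-o(K)\big).
\]
For large $K$ this contradicts \eqref{need2}.\hfill$\Box$

\section{Proofs of Theorems~\ref{upper} and \ref{equal}}

Fix $\sigma>\tau$, write $\Delta:=\Delta(\sigma)$, and let $n$ be large. By \eqref{Delta},
\begin{equation}\label{Delta2}
\sigma\Delta=\gamma(\sigma-\theta_\sigma)+\int_0^{\theta_\sigma}(\gamma-\omega)^+.
\end{equation}
The \emph{basic intervals of level $m$} are the sets $([w]+[0,1])/b^m$ with $w\in D^m$. Let $C_m$ be their union. Put $M:=\lfloor\sigma n\rfloor$ and $t_i:=t^n/\gcd(t^n,b^i)$. Then $v_q(t_i)=v_q(b)(\beta_qn-i)^+$, and so
\begin{equation}\label{ti}
\log_bt_i=\tau n-i+n\Omega(i/n).
\end{equation}
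For $0\le i\le M$ and $\eta\in\mathbb R$, define
\[
Q_i(\eta):=(t_i^{-1}\Z+b^i\eta)\cap C_{M-i},\qquad Q_i:=Q_i(0).
\]
If $i\le j\le M$, every $x'\in Q_i(\eta)$ can be written as
\begin{equation}\label{tail}
x'=\frac{[w]+x}{b^{j-i}}\qquad\text{with }w\in D^{j-i}\text{ and }x\in Q_j(\eta).
\end{equation}
There are at most two such representations.

\begin{proposition}\label{prop}
\begin{itemize}
\item[(i)] Uniformly in $\eta$ and in $0\le i\le\theta_\sigma n$,
\[
\log_b\#Q_i(\eta)\le\Delta M-n\int_0^{i/n}(\gamma-\omega)^++o(n).
\]
\end{itemize}
If $\sigma$ satisfies the hypotheses of either case of Theorem~\ref{equal}, then also:
\begin{itemize}
\item[(ii)] $\#Q_0\ge b^{\Delta M-o(n)}$;
\item[(iii)] $\#(Q_0\cap J)\le b^{\Delta(M-\ell)+o(n)}$, uniformly over basic intervals $J$ of level $\ell\le M$.
\end{itemize}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop}(i)}

For $i_0:=\lfloor\theta_\sigma n\rfloor$, equation \eqref{ti} gives $t_{i_0}\ll b^{M-i_0}$. Hence $\#Q_{i_0}(\eta)\ll d^{M-i_0}$.

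Fix $x$ in \eqref{tail}. If both $w$ and $w'$ give points of $Q_i(\eta)$, then $([w]-[w'])/b^{j-i}\in t_i^{-1}\Z$. Since $t_i$ is coprime to $B(i/n)$, this forces $[w]\equiv[w']$ modulo $B(i/n)^{j-i}$. By Theorem~\ref{count}(i),
\[
\#Q_i(\eta)\le b^{(j-i)(\gamma-\omega(i/n))^++o(n)}\,\#Q_j(\eta).
\]
Cut $[i,i_0]$ at those integers $\lceil\beta_qn\rceil$ that it contains, and apply this bound to each piece. The result follows from \eqref{Delta2}.\hfill$\Box$

\subsection{Proof of Proposition~\ref{prop}(ii)}

Let $U$ be the given branching set, and let $B$ be its modulus. Recall that $B<d$. We first find a level $j$, with $j\le\beta_qn$ for all $q\nmid B$, and a supply of \emph{starting points}. These are points $x\in Q_j$ whose denominator is coprime to $B$ and for which $-x\in U$.

In case (i) of Theorem~\ref{equal}, take $j:=\lfloor n\min_{q\nmid B}\beta_q\rfloor$. By hypothesis, $0$ or $1$ is a starting point.

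In case (ii), put $i:=\lceil\theta_\sigma n\rceil$ and $j:=i+k_0$. By \eqref{ti} we have $t_i\ge b^{M-i}$, so every basic interval of level $M-i$ contains a point $x'\in Q_i$. The denominator of $x'$ is coprime to $B$. The definition of a branching set provides $v\in D^{k_0}$ with $[v]\in U$. If $x'=([v]+x)/b^{k_0}$, then $-x\equiv[v]\pmod{B^{k_0}}$. So every basic interval of level $M-j$ contains a starting point, and there are at least $d^{M-j}/2$ of them.

Now fix a starting point $x$. If $B>1$, let $i$ be the largest integer such that $i\le n\max_{q\mid B}\beta_q$ and $i\equiv j\pmod{k_0}$. By Theorem~\ref{count}(ii), at least $(d/B)^{j-i}e^{-o(n)}$ words $w\in D^{j-i}$ satisfy $(-x)^w\in U$. For each of them, the point $x'$ in \eqref{tail} has $-x'=(-x)^w$. It is integral at the primes dividing $B$, and $v_q(x')\ge-v_q(b)(\beta_qn-i)$ at the other primes dividing $b$. Hence $x'\in Q_i$.

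Thus $x'$ is a starting point at level $i$ for the next smaller value of $B(\cdot)$ and the projection of $U$. Repeat this until the modulus is $1$, when every word of the remaining length leads into $Q_0$. In total, $x$ gives at least
\[
b^{\,n\int_0^{j/n}(\gamma-\omega)-o(n)}
\]
words $w\in D^j$ with $([w]+x)/b^j\in Q_0$. Sum over the starting points and use \eqref{Delta2}. In case (i), note that $(\gamma-\omega)^+$ vanishes from $\min_{q\nmid B}\beta_q$ onwards.\hfill$\Box$

\subsection{Proof of Proposition~\ref{prop}(iii)}

One range of parameters requires a separate estimate.

\begin{lemma}\label{dense}
Suppose that $d\ge5b/6$, $u>0$ and $\sigma-u>3\theta_\sigma$. Put $\delta:=t^nb^{-M}$, and let $J$ be a basic interval of level at most $un$. Then the proportion of basic subintervals of $J$ of level $M$ that meet $t^{-n}\Z$ is at most $\delta b^{o(n)}$, uniformly in $J$.
\end{lemma}

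\begin{proof}[\rm\textbf{Proof}]
By subdividing, we may assume that $J$ has level $\ell:=\lfloor un\rfloor$.

\smallskip
\emph{Step 1: a convolution inequality.} Let $m_L$ be the law of $[w]$ for $w$ uniform in $D^L$. On $\Z/b^L\Z$, with normalised norms, we claim that
\begin{equation}\label{hyper}
\|F*m_L\|_2\le\|F\|_{6/5}\le\|F\|_1^{2/3}\|F\|_2^{1/3}.
\end{equation}
The second inequality is H\"older's. For the first, take $L=1$. By duality and reflection, it suffices to show that $\|F*m_1\|_6\le\|F\|_2$ for $F\ge0$ of mean one. Write $F=1+F_0$, $v:=\|F_0\|_2^2$ and $F*m_1=1+h$. Then $h(x)=-d^{-1}\sum_{\xi\notin D}F_0(x-\xi)$. So $h$ has mean zero, $\|h\|_2^2\le v/25$ and $\|h\|_\infty^2\le b(b-d)v/d^2\le v/4$. Since
\[
(1+h)^6\le1+6h+25h^2+28h^4+4h^6,
\]
we get $\|1+h\|_6^6\le(1+v)^3$, as required.

For $L>1$, let $F^r$ be the restriction of $F$ to the class $r$ modulo $b$. By Minkowski's inequality and induction,
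$\|(F*m_L)^r\|_2\le d^{-1}\sum_{\xi\in D}\|F^{r-\xi}\|_{6/5}$.
Applying the case $L=1$ to the function $r\mapsto\|F^r\|_{6/5}$ proves \eqref{hyper}.

\smallskip
\emph{Step 2: reduction to a Diophantine count.} Fix a large integer $R$, on which implied constants may depend. Put $L:=\lfloor(M-\ell)/(2R)\rfloor$, $i_j:=\ell+jL$ and $\vartheta_j:=t^nb^{-i_j}$. The function $(1-2b^L\|x\|)^+$ on $\mathbb R/\Z$ has Fourier coefficients $c_k\ge0$ with $\sum c_k=1$, and $c_k\gg b^{-L}$ for $|k|\le b^L$. Here $\|x\|$ is the distance from $x$ to $\Z$. For $1\le j\le2R$, let $\mu_j$ and $\nu_j$ be the images in $\mathbb R/\Z$ of $m_L$ and $(c_k)$ under $k\mapsto k\vartheta_j$.

Given a continuous $\varphi\ge0$ on $\mathbb R/\Z$, put
\[
F_x(k):=\varphi(x+k\vartheta_j)+\varphi(x+(k-b^L)\vartheta_j)\qquad(0\le k<b^L).
\]
Then $\varphi*\mu_j(x+k\vartheta_j)\le F_x*m_L(k)$ and $\|F_x\|_1\ll\varphi*\nu_j(x)$. Apply \eqref{hyper} to $F_x$, square, integrate in $x$, and use H\"older's inequality. This gives
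\begin{equation}\label{swap}
\|\varphi*\mu_j\|_2\ll\|\varphi*\nu_j\|_2^{2/3}\|\varphi\|_2^{1/3}.
\end{equation}

Now let $\varphi(x):=\sum_{|a|<A}(1-|a|/A)\cos(2\pi ax)$ be the Fej\'er kernel with $A:=\lfloor1/(6\delta)\rfloor$. Then $\varphi*\varphi\gg1/\delta$ on $[-\delta,\delta]$. If a basic interval of level $M$ meets $t^{-n}\Z$, its left endpoint $x$ satisfies $\|t^nx\|\le\delta$. The digits of $x$ in positions $(i_{j-1},i_j]$ contribute to $t^nx$ an independent term with law $\mu_j$. By the Cauchy--Schwarz inequality, the proportion in question is
\begin{equation}\label{CS}
\ll\delta\,\|\varphi*\mu_1*\mu_3*\dots*\mu_{2R-1}\|_2\,\|\varphi*\mu_2*\mu_4*\dots*\mu_{2R}\|_2 .
\end{equation}

For $S\subseteq\{1,\dots,2R\}$, let $N_S$ count the integers $|a|<A$ such that $\|a\vartheta_j\|<b^{-L}/2$ for all $j\in S$. By repeated use of \eqref{swap}, followed by Parseval's identity, the logarithm of either norm in \eqref{CS} is at most $\frac12\E\log N_S+O(1)$. Here $S$ contains each index of the relevant parity independently with probability $2/3$. Call $S$ \emph{typical} if
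\[
\#\{j'\in S:j'>j\}\ge(2R-j)/3-R^{2/3}\qquad(0\le j\le2R).
\]
By Kolmogorov's inequality, $S$ is typical with probability tending to $1$ as $R\to\infty$. We always have $N_S\le1/\delta$. It therefore suffices to show that, for each large $R$, every typical $S$ has $N_S=1$ once $n$ is large.

\smallskip
\emph{Step 3: the count.} Suppose that $S$ is typical and that $a\ne0$ is counted by $N_S$. Let $r_j$ be a residue of $at^n$ modulo $b^{i_j}$ of least absolute value. Then $r_j=r_{j-1}$ for $j\in S$. Taking successive differences, we obtain
\[
at^n=A_0+\sum_{j=1}^{2R+1}A_jb^{i_{j-1}},
\]
where $|A_0|\le b^\ell$, $|A_j|\le b^L$ for $1\le j\le2R$, $A_j=0$ for $j\in S$, and $A_{2R+1}\ll1$. Choose a minimal family of these terms with sum $at^n$. Let $\Pi$ be the product of the corresponding $|A_j|$, and let $A'b^i$ be the chosen term with the least exponent. Since $S$ is typical,
\begin{equation}\label{Piupper}
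\log_b\Pi\le M-i-\tfrac13(M-\max\{i,\ell\})+\sigma nR^{-1/3}+O(1).
\end{equation}

Let $g$ be the greatest common divisor of the chosen terms. It divides $at^n$ and $A'b^i$, so
\[
\frac g{g^*}\le\frac{|a|}{a^*}\cdot\frac{|A'|}{(A')^*}\cdot\gcd(t^n,b^i).
\]
Divide $-at^n$ and the chosen terms by $g$, and call the resulting integers $x_0,\dots,x_m$. The last inequality gives $g\,x_0^*\cdots x_m^*\le|a|\,\Pi\gcd(t^n,b^i)$. By minimality no proper subsum vanishes, so Theorem E gives $g\,x_0^*\cdots x_m^*\ge|a|t^nb^{-o(n)}$. Hence $\Pi\ge t_ib^{-o(n)}$. Together with \eqref{ti} and \eqref{Piupper}, this shows that $s:=i/n$ satisfies
\[
\tfrac13(\sigma-\max\{s,u\})+\Omega(s)-\Omega(\theta_\sigma)\le\sigma R^{-1/3}+o(1).
\]
However, the left side is a positive continuous function of $s\in[0,\sigma]$. Positivity is clear for $s>\theta_\sigma$. For $s\le\theta_\sigma$, the function is at least $\frac13(\sigma-u)-s-(\theta_\sigma-s)>0$. This is a contradiction when $R$ and $n$ are large.
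\end{proof}

We now prove part (iii). Put $u:=\ell/n$ and
\[
u_0:=\int_0^{\theta_\sigma}(1-\omega)=\tau-(\sigma-\theta_\sigma).
\]
A basic interval of level $\lfloor\tau n\rfloor$ contains $O(1)$ points of $Q_0$. Therefore
$\#(Q_0\cap J)\ll b^{\gamma(\tau-u)^+n}$.
This proves the required bound whenever
\begin{equation}\label{easy}
\gamma(\tau-u)\le\Delta(\sigma-u).
\end{equation}
Since $\Delta\le\gamma$, condition \eqref{easy} persists when $u$ increases.

\smallskip
\noindent\textbf{Case 1:} \emph{\eqref{easy} holds at $u_0$.} We need only treat $u\le u_0$. By \eqref{Delta2}, the assumption says that the integral of $(\gamma-\omega)^+-\Delta(1-\omega)$ over $[0,\theta_\sigma]$ is non-negative. The integrand is first non-negative and then non-positive, because $(\gamma-\omega)^+/(1-\omega)$ is non-increasing on $[0,\alpha_2)$. So its integral over $[0,\theta]$ is non-negative for every $\theta\le\theta_\sigma$. Choose such a $\theta$ with $\int_0^\theta(1-\omega)=u$. Then $\int_0^\theta(\gamma-\omega)^+\ge\Delta u$.

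Put $j:=\lfloor\theta n\rfloor$. Two points of $Q_0$ with the same $x\in Q_j$ in \eqref{tail} differ by a multiple of $1/\gcd(t^n,b^j)$. By \eqref{ti}, $\gcd(t^n,b^j)\ll b^\ell$. Hence $\#(Q_0\cap J)\ll\#Q_j$, and part (i) gives the result.

\smallskip
\noindent\textbf{Case 2:} \emph{\eqref{easy} fails at $u_0$.} Then $u_0<\tau$, so we are in case (ii) of Theorem~\ref{equal}. There $\omega<\gamma$ on $[0,\theta_\sigma]$, and so
\begin{equation}\label{sum}
\Delta=\gamma-(\sigma-\tau)/\sigma.
\end{equation}
Condition \eqref{easy} is now equivalent to $u\ge u_1:=(1-\gamma)\sigma$. Thus $u_0<u_1$. Since $1-\omega\ge(1-\gamma)\omega$ on $[\alpha_1,\theta_\sigma]$, we also have $u_0\ge\alpha_1+(1-\gamma)(\sigma-\tau)$. It follows that $\alpha_1<(1-\gamma)\tau$. By hypothesis, therefore, $d\ge5b/6$.

As $b\ge6$, we have $\gamma>0.89$. On $[0,\theta_\sigma]$ we have $1-\omega\ge\log_b2$, so
\[
\theta_\sigma\log_b2\le u_0<u_1\le\sigma\log_b(6/5).
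\]
Hence $3\theta_\sigma<0.8\sigma<\sigma-u_1$, and Lemma~\ref{dense} applies with $u_1$ in place of $u$. For $\ell\le u_1n$, it gives
\[
\#(Q_0\cap J)\le2+d^{M-\ell}t^nb^{-M+o(n)}=2+b^{\Delta M-\gamma\ell+o(n)}.
\]
Since $\Delta\le\gamma$, this completes the proof.\hfill$\Box$

\subsection{Completing the proofs}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{upper}}]
Let $\tau<\sigma<\tau\lambda$, so that $\psi(n)\le b^{-M}$ for large $n$. If $p/t^n$ lies within $b^{-M}$ of $C(b,D)$, then $p/t^n+\eta\in Q_0(\eta)$ for some $\eta\in\{0,\pm b^{-M}\}$. By Proposition~\ref{prop}(i), there are at most $b^{\Delta M+o(n)}$ such fractions.

For every $n_0$, the intervals of radius $b^{-M}$ about these fractions, with $n\ge n_0$, cover $W_t(\psi)\cap C(b,D)$. The sum of the $s$-th powers of their lengths converges when $s>\Delta(\sigma)$. So the dimension is at most $\Delta(\sigma)$. Now let $\sigma\uparrow\tau\lambda$.
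\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{equal}}]
Take $\sigma$ slightly larger than $\tau\lambda$. Since $B(\cdot)$ is right-continuous, the hypotheses of the theorem remain valid for $\sigma$. There are infinitely many $n$ with $\psi(n)>b^{-\lfloor\sigma n\rfloor}$. Choose a sequence $(n_r)$ of them and put $M_r:=\lfloor\sigma n_r\rfloor$ and $M_0:=0$. We may assume that $n_1$ is large, that $M_{r-1}\le\alpha_1n_r$, and that $M_{r-1}=o(n_r)$.

Let $\mathcal I_r$ be the family of basic intervals of level $M_r$ that meet $t^{-n_r}\Z$. Membership of $\mathcal I_r$ does not depend on the first $\lfloor\alpha_1n_r\rfloor$ digits, because $b^{\lfloor\alpha_1n_r\rfloor}$ divides $t^{n_r}$. Independently for each $r$, choose the digits in positions $(M_{r-1},M_r]$ uniformly among the strings that give a member of $\mathcal I_r$. The resulting random point lies in $W_t(\psi)\cap C(b,D)$.

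Let $J$ be a basic interval of level $\ell\in(M_{r-1},M_r]$. Let $p_J$ be the probability that the first $\ell$ digits chosen are those of $J$. If $\ell>\alpha_1n_r$, parts (ii) and (iii) of Proposition~\ref{prop} give
\[
p_J\le d^{M_{r-1}}\,\frac{\#\{I\in\mathcal I_r:I\subseteq J\}}{\#\mathcal I_r}\le b^{-\Delta\ell+o(\ell)}.
\]
This includes the case $\ell=M_r$. If $\ell\le\alpha_1n_r$, the digits in positions $(M_{r-1},\ell]$ are independent and uniform in $D$. Hence
\[
p_J\le b^{-\Delta M_{r-1}+o(\ell)}d^{-(\ell-M_{r-1})}\le b^{-\Delta\ell+o(\ell)}.
\]
An interval of length $b^{-\ell}$ meets at most three basic intervals of level $\ell$. The mass distribution principle \cite[\S4.1]{F} therefore shows that the dimension is at least $\Delta(\sigma)$. Let $\sigma\downarrow\tau\lambda$. The final assertion of the theorem is \eqref{sum}, which holds throughout case (ii).
\end{proof}

\begin{thebibliography}{99}
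\bibitem{BD} Y. Bugeaud and A. Durand, Metric Diophantine approximation on the middle-third Cantor set, \emph{J. Eur. Math. Soc.} 18 (2016), 1233--1272.
\bibitem{CY} S. Chow and H. Yu, On a conjecture of Velani, arXiv:2610.28839.
\bibitem{C} M. Christ, A convolution inequality concerning Cantor--Lebesgue measures, \emph{Rev. Mat. Iberoamericana} 1 (1985), no.~4, 79--83.
\bibitem{E} J.-H. Evertse, On sums of $S$-units and linear recurrences, \emph{Compositio Math.} 53 (1984), 225--244.
\bibitem{F} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.
\bibitem{H} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014), 773--822.
\bibitem{LSV} J. Levesley, C. Salp and S. Velani, On a problem of K. Mahler: Diophantine approximation and Cantor sets, \emph{Math. Ann.} 338 (2007), 97--118.
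\bibitem{LLW} B. Li, R. Li and Y. Wu, Zero-full law for well approximable sets in missing digit sets, arXiv:2302.03936.
\bibitem{LVW} B. Li, S. Velani and B. Wang, Intersecting well approximable and missing digit sets, arXiv:2512.17173.
\bibitem{LMP} E. Lindenstrauss, D. Meiri and Y. Peres, Entropy of convolutions on the circle, \emph{Ann. of Math.} 149 (1999), 871--904.
\bibitem{M} K. Mahler, Some suggestions for further research, \emph{Bull. Austral. Math. Soc.} 29 (1984), 101--108.
\bibitem{Sa} A. Samorodnitsky, An upper bound on $\ell_q$ norms of noisy functions, \emph{IEEE Trans. Inform. Theory} 66 (2020), 742--748.
\bibitem{Sh} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, \emph{Ann. of Math.} 189 (2019), 319--391.
\bibitem{V} P. P. Varj\'u, Absolute continuity of Bernoulli convolutions for algebraic parameters, \emph{J. Amer. Math. Soc.} 32 (2019), 351--397.
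\end{thebibliography}
\end{document}
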